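\documentclass[11pt,a4paper]{amsart}
\usepackage[centering, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathtools}
\usepackage[unicode]{hyperref}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

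\begin{document}

\title[Cusp Excursions and Sparse Equidistribution]{Cusp Excursions and Sparse Equidistribution of Hyperbolic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humphries and Nordentoft proved that the level $q$ hyperbolic orbifolds attached to a genus of $\Q(\sqrt{D})$ spread their mass evenly over the $q + 1$ translates of the modular surface in $\Gamma_0(q) \backslash \Hb$ when $q \leq D^{\delta}$ with $\delta < \frac{1}{36}$, or with $\delta < \frac{1}{12}$ under the generalised Lindel\"{o}f hypothesis.

We give a short proof of this theorem that uses no automorphic forms, and we enlarge the two ranges to $\delta < \frac{1}{8}$ and $\delta < \frac{1}{2}$. Each orbifold covers $\Gamma_0(q) \backslash \Hb$ with a constant number of sheets, up to an error controlled by the length of its boundary. Excursions of the boundary into the cusps make the number of sheets larger than this length by a factor of $\log D$ on average. The only analytic inputs are the theorems of Burgess and Siegel. The same argument proves equidistribution at arbitrarily small scales and, with a known bound for class group $L$-functions in place of that of Burgess, over cosets of small subgroups.
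\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolic Orbifolds and Their Distribution}

Let $D > 1$ be a fundamental discriminant, let $\Cl_D^+$ be the narrow class group of $E \coloneqq \Q(\sqrt{D})$, and put $\Gamma \coloneqq \PSL_2(\Z)$. Duke, Imamo\={g}lu, and T\'{o}th \cite{DIT16} attached to each $A \in \Cl_D^+$ a hyperbolic orbifold bounded by the closed geodesic of $A$. They proved that the orbifolds belonging to a genus, that is, to a coset of $(\Cl_D^+)^2$, equidistribute on $\Gamma \backslash \Hb$ as $D$ grows. Humphries and Nordentoft \cite{HN22} constructed analogues $\Gamma_A(q) \backslash \NN_A(q)$ of prime level $q$, each with a distinguished fundamental domain $\FF_A(q) \subset \Hb$. We recall both constructions in Section \ref{sect:orbifolds}.

Throughout, $q$ is either $1$ or an odd prime that splits in $E$, and volumes are taken with respect to $y^{-2} \, dx \, dy$. For nonempty $G \subset \Cl_D^+$ and measurable $B \subset Y_0(q) \coloneqq \Gamma_0(q) \backslash \Hb$, we set
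\[\mu_{G,q}(B) \coloneqq \vol(Y_0(q)) \frac{\sum_{A \in G} \vol(\FF_A(q) \cap \Gamma_0(q) B)}{\sum_{A \in G} \vol(\FF_A(q))}.\]
Equidistribution is the assertion that $\mu_{G,q}(B)$ is close to $\vol(B)$.

\subsection{The Level Aspect}

For $q$ prime, $Y_0(q)$ is made up of $q + 1$ translates $\omega_q^{-1} \Gamma \backslash \Hb$ of the modular surface, indexed by $\omega_q \in \Gamma / \Gamma_0(q)$ and each of volume $\frac{\pi}{3}$. Our main result shows that each of them receives its share of the mass even when $q$ grows with $D$.

\begin{theorem}
\label{thm:level}
Let $0 \leq \delta < \frac{1}{8}$, let $q \leq D^{\delta}$, and let $G \subset \Cl_D^+$ be a genus. Then every measurable set $B \subset Y_0(q)$ satisfies
\begin{equation}
\label{eqn:main}
\mu_{G,q}(B) = \vol(B) + O\left(\frac{1 + \vol(B)}{\log D}\right),
\end{equation}
where the implied constant depends only on $\delta$. In particular, uniformly in $G$ and $\omega_q$,
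\[\frac{\mu_{G,q}(\omega_q^{-1} \Gamma \backslash \Hb)}{\vol(\Gamma \backslash \Hb)} = 1 + o_{\delta}(1)\]
as $qD \to \infty$. The generalised Lindel\"{o}f hypothesis allows any $\delta < \frac{1}{2}$.
\end{theorem}

The second assertion is \cite[Theorem 1.2]{HN22}, which is proved there for squarefree $D$ and $\delta < \frac{1}{36}$, and conditionally for $\delta < \frac{1}{12}$. Its model is a theorem of Liu, Masri, and Young on Heegner points \cite[Theorem 1.4]{LMY13}.

\subsection{The Subgroup Aspect}

A genus may be replaced by a much smaller coset.

\begin{theorem}
\label{thm:subgroup}
Let $0 \leq \delta < \frac{1}{1889}$ and let $G$ be a coset of a subgroup $H \leq \Cl_D^+$ for which $\sqrt{q} \, [\Cl_D^+ : H] \leq D^{\delta}$. Then \eqref{eqn:main} holds for every measurable set $B \subset Y_0(q)$, with an implied constant depending only on $\delta$. The generalised Lindel\"{o}f hypothesis allows any $\delta < \frac{1}{4}$.
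\end{theorem}

This contains \cite[Theorem 1.3]{HN22}, in which $q$ and the continuity set $B$ are fixed and $\delta < \frac{1}{2826}$, or conditionally $\delta < \frac{1}{4}$. Our exponent is that of the subconvex bound of Blomer, Harcos, and Michel \cite{BHM07}. We claim no record for it, as sharper subconvex bounds appear in the recent preprints \cite{HY26,Yan26}.

\subsection{Small Scales}

In level $1$, the set $B$ may shrink arbitrarily fast provided that it stays away from the cusp. Write $\Ht(z) \coloneqq \max_{\gamma \in \Gamma} \Im(\gamma z)$.

\begin{theorem}
\label{thm:smallscale}
Let $G \subset \Cl_D^+$ be a genus, let $Y \geq 1$, and let $B \subset \Gamma \backslash \Hb$ be a measurable set on which $\Ht(z) \leq Y$. Then
\[\mu_{G,1}(B) = \vol(B) \left(1 + O\left(\frac{Y}{\log D}\right)\right).\]
\end{theorem}

This applies to balls with a fixed centre and any radius $0 < R \leq 1$. The range $D^{-\delta} \leq R \leq 1$ with $\delta < \frac{1}{2}$ is \cite[Theorem 1.5]{HN22}.

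\begin{remark}
Our method saves only a logarithm, so it does not recover the power-saving discrepancy bound \cite[Theorem 1.7]{HN22}. As in \cite{DIT16,HN22}, the use of Siegel's theorem makes the implied constants ineffective.
\end{remark}

\subsection{A Discussion of the Method}

\subsubsection{Earlier Approaches}

In \cite{HN22}, the level aspect is treated by spectral expansion on $Y_0(q)$. Stokes' theorem splits each Weyl sum into a cycle integral and a topological term. Estimating these takes an explicit form of Waldspurger's formula, hybrid bounds for cubic moments of $L$-functions, the spectral large sieve, and a sup-norm bound in homology.

Nordentoft and Tan \cite{NT25} later described the projections of the orbifolds geometrically, by ``painting to the left'' of a closed geodesic, and deduced their equidistribution from that of the geodesics in the unit tangent bundle. Their argument also passes through Stokes' theorem and homology. It requires the group to be fixed, and so does not reach the level aspect.

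\subsubsection{Counting Sheets}

We estimate no Weyl sums, and we do not use the equidistribution of closed geodesics. The boundary geodesic cuts each translate of a fundamental polygon that it crosses into two pieces, and $\FF_A(q)$ is assembled from the pieces on the left. The proof has three steps.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item A short cut can only remove a small corner. Hence $\FF_A(q)$ behaves like some number $N_A$ of whole polygons, with an error bounded in terms of the length of the geodesic and independently of $q$ (Proposition \ref{prop:sheets}).
\item An ideal of small norm $a$ in $A^{-1}$ sends the geodesic into a cusp, where it contributes $\gg \sqrt{D}/a$ to $N_A$ (Proposition \ref{prop:excursions}).
\item A genus contains the expected number of ideals in each of $\gg \log D$ dyadic ranges of $a$ (Lemma \ref{lem:ideals}). By the class number formula, each range alone contributes to $\sum_A N_A$ at least a constant times the total length of the geodesics.
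\end{enumerate}

The description of $\FF_A(q)$ by left-hand pieces is taken from \cite{NT25}, where comparisons between length and volume are used to show that the total volume is at least of the order of the total length and to exclude escape of mass. The link between cusp excursions and ideals of small norm is classical; it is used by Einsiedler, Lindenstrauss, Michel, and Venkatesh \cite[Section 3]{ELMV12} to bound the time spent in the cusp from above. Finding such ideals in a coset is a standard application of subconvexity, as in \cite{DFI02}. What we add is the observation that the excursions supply the main term, and that this term is large enough for no cancellation to be needed in the error.

\section{Hyperbolic Orbifolds of Level \texorpdfstring{$q$}{q}}
\label{sect:orbifolds}

\subsection{Closed Geodesics}

We recall some standard facts; see \cite[Section I.1]{GKZ87}. Fix $r$ modulo $2q$ with $r^2 \equiv D \pmod{4q}$. Each $A \in \Cl_D^+$ corresponds to a $\Gamma_0(q)$-class of integral forms $Q = [a,b,c]$ of discriminant $D$ with $q \mid a$ and $b \equiv r \pmod{2q}$. Such a form can be written as
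\begin{equation}
\label{eqn:normform}
Q(x,y) = \frac{\Norm(\alpha_1 x + \alpha_2 y)}{\Norm(\af)}, \qquad \af = \Z \alpha_1 + \Z \alpha_2 \in A.
\end{equation}
The geodesic $S_Q \coloneqq \{z \in \Hb : a|z|^2 + b \Re(z) + c = 0\}$ is a semicircle of radius $\sqrt{D}/(2|a|)$ with irrational endpoints. It separates the half-planes
\[\Hb_Q^{\pm} \coloneqq \left\{z \in \Hb : \pm \left(a|z|^2 + b \Re(z) + c\right) > 0\right\},\]
and it is oriented with $\Hb_Q^-$ on its left. For $g \in \Gamma$, we have that $g^{-1} \Hb_Q^{\pm} = \Hb_{Q \circ g}^{\pm}$.

Let $\epsilon_D > 1$ generate the totally positive units of $E$. The stabiliser of $Q$ in $\Gamma$ is generated by an element $\gamma_Q \in \Gamma_0(q)$ that moves $S_Q$ forwards by the distance $2 \log \epsilon_D$ and acts on $\af / \{\pm 1\}$ as multiplication by $\epsilon_D^{\pm 1}$. With $\chi_D$ the quadratic character of $E$, the class number formula reads
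\begin{equation}
\label{eqn:classnumber}
|\Cl_D^+| \log \epsilon_D = \sqrt{D} L(1,\chi_D).
\end{equation}

\subsection{Special Polygons}

A \emph{Farey triangle} is a $\Gamma$-translate of the ideal triangle with vertices $0,1,\infty$. For $q$ prime, let $\PP(q)$ be the special polygon of Kulkarni \cite{Kul91} used in \cite{HN22}. It is a convex fundamental polygon for $\Gamma_0(q)$ of the following shape. One begins with an ideal polygon that is a union of $n$ Farey triangles and whose vertices are $\infty$ and $n + 1$ fractions running from $0$ to $1$. Along $e_3 \leq 2$ of its nonvertical sides, one attaches a third of the neighbouring Farey triangle, whose centre becomes an \emph{elliptic vertex} of angle $\frac{2\pi}{3}$. Comparing volumes gives
\begin{equation}
\label{eqn:n}
3n + e_3 = q + 1.
\end{equation}
We let $\PP(1)$ be the Farey triangle with vertices $0,1,\infty$.

We call the $\Gamma_0(q)$-translates of $\PP(q)$ \emph{tiles}. A \emph{side} of a tile is a maximal geodesic segment in its boundary, and vertices of polygons are allowed to be ideal. The tiles tessellate $\Hb$, and for every tile $P$ and measurable $B \subset Y_0(q)$,
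\begin{equation}
\label{eqn:degree}
\vol(P \cap \Gamma_0(q) B) = d \vol(B), \qquad d \coloneqq \begin{dcases*} 1 & if $q > 1$, \\ 3 & if $q = 1$. \end{dcases*}
\end{equation}
All of our uniformity in $q$ comes from the following lemma.

\begin{lemma}
\label{lem:tiles}
\hspace{1em}
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item There is an absolute constant $c_0 > 0$ such that two sides of a tile with no common vertex are at distance at least $c_0$.
\item Let $g \in \Gamma$. The images of the tiles under $g^{-1}$ cut the region $\Im(z) > 1$ into vertical strips. At least $\frac{q}{3}$ of the dividing lines lie over any half-open interval of length $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every side is a union of edges of the barycentric subdivision of the Farey tessellation. This subdivision is $\Gamma$-invariant, locally finite, and independent of $q$. Its only edges that meet $\Im(z) > 1$ are vertical rays ending at $\infty$.

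(1) Take two edges with no common endpoint and a point $z$ on the first. Applying an element of $\Gamma$, we may suppose that $z$ lies in the standard fundamental domain. If $\Im(z) \geq 2$, then the first edge ends at $\infty$, so the second does not, and its distance from $z$ is at least $\log 2$. Otherwise $z$ lies in a fixed compact set, and local finiteness gives an absolute lower bound for this distance.

(2) The first statement follows from the description of the edges, and by convexity the strips correspond bijectively to the tiles having $v \coloneqq g\infty$ as a vertex. They are permuted by $z \mapsto z + w$, where $w \in \{1,q\}$ is the width of the cusp $v$ of $\Gamma_0(q)$. This settles the case $w = 1$. If $w = q > 1$, then $v$ is equivalent to $0$. The integer translates of $\PP(q)$ already cover $\Im(z) > 1$, so none of the other $n + 1$ ideal vertices of $\PP(q)$ is equivalent to $\infty$. As there are only two cusps, each of them can be moved to $v$ by $\Gamma_0(q)$. This produces $n + 1$ tiles at $v$ that are inequivalent under the stabiliser of $v$. Hence each period contains at least $n + 1$ strips, and $n + 1 \geq \frac{q}{3}$ by \eqref{eqn:n}.
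\end{proof}

\subsection{The Fundamental Domain \texorpdfstring{$\FF_A(q)$}{FA(q)}}

Let $Q$ correspond to $A$. Every side lies on a geodesic with rational endpoints, so $S_Q$ contains no side. Let $(P_j)_{j \in \Z}$ be the tiles whose interiors $S_Q$ crosses, in order, and let $m \geq 1$ be such that $\gamma_Q P_j = P_{j + m}$. The \emph{chord} $P_j \cap S_Q$ divides $P_j$ into the two pieces $P_j^{\pm} \coloneqq P_j \cap \Hb_Q^{\pm}$. If $\lambda_j$ denotes its length, then
\begin{equation}
\label{eqn:length}
\lambda_1 + \cdots + \lambda_m = 2 \log \epsilon_D.
\end{equation}
Up to a null set, $\FF_A(q)$ is a disjoint union
\begin{equation}
\label{eqn:pieces}
\FF_A(q) = P_1^- \sqcup \cdots \sqcup P_m^- \sqcup P_1' \sqcup \cdots \sqcup P_k',
\end{equation}
where $k \geq 0$ and $P_1',\ldots,P_k'$ are whole tiles. We use nothing else about $\FF_A(q)$, not even the value of $k$. The rest of this section serves only to match \eqref{eqn:pieces} with the original definitions (cf.\ \cite{NT25}).

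\subsubsection{Prime Level}

The definition in \cite[Section 3.2]{HN22} is as follows. The sides of the tiles $P_j$ that lie wholly to the left of $S_Q$ form a $\gamma_Q$-invariant chain. Three tiles meet at each elliptic vertex of the chain; if exactly two of them are among the $P_j$, the chain is rerouted around the third. The tiles added in this way over one period are $P_1',\ldots,P_k'$. The group $\Gamma_A(q) \leq \Gamma$ is generated by $\gamma_Q$, the half-turns reversing those sides of the new chain that join two cusps, and the rotations of order $3$ about its elliptic vertices.

Number the tiles so that the side through which $S_Q$ enters $P_1$ has a cusp as its left endpoint.\footnote{The exceptional case in which this is impossible is set aside in \cite{HN22}. The right-hand side of \eqref{eqn:pieces} still makes sense in that case, and our proofs apply to it unchanged.} Let $\widetilde{\FF}$ be the polygon bounded by the complete geodesic containing this side, its image under $\gamma_Q$, and the period of the chain between the two. Then $\FF_A(q) \coloneqq \widetilde{\FF} \cap \NN_A(q)$, where the Nielsen region $\NN_A(q)$ is the interior of the convex hull of the limit set of $\Gamma_A(q)$.

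By construction, the right-hand side of \eqref{eqn:pieces} is $\widetilde{\FF} \cap \Hb_Q^-$. By Poincar\'{e}'s theorem \cite{Mas71}, $\widetilde{\FF}$ is a fundamental domain for $\Gamma_A(q)$; the condition at the ideal vertices holds because the side pairings lie in $\Gamma$. It has a single free side, and its translates by powers of $\gamma_Q$ cover $\Hb_Q^+$. It follows that the complement of $\NN_A(q)$ consists of the $\Gamma_A(q)$-translates of the closure of $\Hb_Q^+$, and that only $\Hb_Q^+$ itself meets the interior of $\widetilde{\FF}$. This gives \eqref{eqn:pieces}.

\subsubsection{Level One}

For $q = 1$, the same construction has $k = 0$ and yields the orbifolds of \cite{DIT16}. Indeed, let $\Z + \Z w \in A$, where $w$ is reduced in the sense that its conjugate $w'$ satisfies $0 < w' < 1 < w$. Let $(n_1,\ldots,n_{\ell})$ be the period of the minus continued fraction of $w$, and put $s_i \coloneqq n_1 + \cdots + n_i$. With $Sz \coloneqq -1/z$ and $Tz \coloneqq z + 1$, the group of \cite{DIT16} is generated by $T^{s_{\ell}}$ and the elements $S_i \coloneqq T^{s_i} S T^{-s_i}$ for $1 \leq i \leq \ell$. The identity
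\[g_i \coloneqq T^{n_1} S \cdots T^{n_i} S = S_1 \cdots S_i T^{s_i}\]
shows that it is also generated by the primitive automorph $g_{\ell}$ and the half-turns $g_i S g_i^{-1}$. Each $g_i^{-1} w$ is reduced and has ceiling $n_{i + 1}$, so the edges from $g_i 0$ to $g_i \infty$ form one period of the chain on the side of the axis containing $\infty$. This is the construction above for $Q$ or for $-Q$, according to the convention for orientations.

Replacing $Q$ by $-Q$ replaces $A$ by $JA^{-1}$, where $J$ is the class of $(\sqrt{D})$. This permutes the cosets of any subgroup, and so does not affect our theorems. Since $\Gamma_A(1) \leq \Gamma$, neither does the choice of fundamental domain.

\section{The Number of Sheets}

With the notation of \eqref{eqn:pieces}, we define
\[N_A \coloneqq k + \#\{1 \leq j \leq m : P_j^+ \text{ is a triangle}\}.\]
Thus $N_A$ counts the tiles that appear in $\FF_A(q)$ either whole or with one corner cut off.

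\subsection{Cutting Off Corners}

\begin{proposition}
\label{prop:sheets}
For every $A \in \Cl_D^+$ and measurable $B \subset Y_0(q)$, we have that
\begin{equation}
\label{eqn:sheets}
\left|\vol(\FF_A(q) \cap \Gamma_0(q) B) - d N_A \vol(B)\right| \ll (1 + \vol(B)) \log \epsilon_D,
\end{equation}
with an absolute implied constant. If $q = 1$ and $\Ht(z) \leq Y$ on $B$, where $Y \geq 1$, then $1 + \vol(B)$ may be replaced by $Y \vol(B)$.
\end{proposition}

\begin{proof}
We first note that the area of a hyperbolic triangle is at most the length of any of its sides $\sigma$. To see this, enlarge the triangle until the vertex opposite $\sigma$ is ideal, and move that vertex to $\infty$. The area is then $\int_{\sigma} |dx|/y \leq \int_{\sigma} |dz|/y$.

Let $\Delta_j \coloneqq P_j^+$ if $P_j^+$ is a triangle and $\Delta_j \coloneqq P_j^-$ otherwise, and put $\beta_j \coloneqq \vol(\Delta_j \cap \Gamma_0(q) B)$. By \eqref{eqn:degree}, the volume of $P_j^- \cap \Gamma_0(q) B$ is $d \vol(B) - \beta_j$ in the first case and $\beta_j$ in the second. So by \eqref{eqn:pieces}, the left-hand side of \eqref{eqn:sheets} is at most $\beta_1 + \cdots + \beta_m$.

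If $\Delta_j$ is a triangle, then the chord is one of its sides, and $\beta_j \leq \lambda_j$. If not, then neither piece of $P_j$ is a triangle, so the chord joins two sides with no common vertex. In this case Lemma \ref{lem:tiles} (1) gives $\lambda_j \geq c_0$, whence $\beta_j \leq 3 \vol(B) \leq 3 c_0^{-1} \lambda_j \vol(B)$. Summing over $j$ and using \eqref{eqn:length}, we obtain \eqref{eqn:sheets}.

If $q = 1$, then every $\Delta_j$ is a triangle with an ideal vertex. Once this vertex is moved to $\infty$ by an element of $\Gamma$, the triangle is the region above the chord in a strip of width $1$. If $\beta_j \neq 0$, the chord must contain a point with $\Im(z) \leq Y$. Then either $\lambda_j \geq 1$, or the chord stays below height $eY$ and $\lambda_j \geq 1/(eY)$. In all cases $\beta_j \leq 3eY \lambda_j \vol(B)$, and we sum over $j$ as before.
\end{proof}

\subsection{Excursions into the Cusps}

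From now on, $\bb$ denotes a nonzero integral ideal of $E$.

\begin{proposition}
\label{prop:excursions}
Let $X \coloneqq \sqrt{D}/(16q)$. For every $A \in \Cl_D^+$, we have that
\[N_A \geq \frac{\sqrt{D}}{2\pi^2} \sum_{\substack{\bb \in A^{-1} \\ \Norm(\bb) \leq X}} \frac{1}{\Norm(\bb)}.\]
\end{proposition}

\begin{proof}
For $v = x/y \in \Pb^1(\Q)$ in lowest terms, write $Q(v) \coloneqq Q(x,y)$. Suppose that $0 < Q(v) \leq X$, and choose $g \in \Gamma$ with $g\infty = v$. The form $Q \circ g$ has leading coefficient $Q(v)$. Hence $g^{-1} S_Q$ is a semicircle of radius
\[R = \frac{\sqrt{D}}{2Q(v)} \geq 8q,\]
and $g^{-1} \Hb_Q^+$ is its exterior. The middle half of its diameter is an interval of length $R$, over which the semicircle has height at least $\frac{\sqrt{3}}{2} R > 1$. By Lemma \ref{lem:tiles} (2), the number of whole strips over this interval is at least
\[\frac{q}{3} \left\lfloor \frac{R}{q} \right\rfloor - 1 \geq \frac{R - 4q}{3} \geq \frac{R}{6}.\]
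The semicircle crosses each of these strips, and the part of the corresponding tile in its exterior is a triangle with vertex $\infty$. So there are at least $\sqrt{D}/(12 Q(v))$ integers $j$ for which $P_j^+$ is a triangle having $v$ as the vertex opposite the chord.

Such an integer $j$ determines $v$, and replacing $j$ by $j + m$ replaces $v$ by $\gamma_Q v$. Since $\langle \gamma_Q \rangle$ acts freely on $\Pb^1(\Q)$, the integers obtained from a set of orbit representatives $v$ are distinct modulo $m$. Therefore
\begin{equation}
\label{eqn:cuspsum}
N_A \geq \frac{\sqrt{D}}{12} \sum_{\substack{v \in \langle \gamma_Q \rangle \backslash \Pb^1(\Q) \\ 0 < Q(v) \leq X}} \frac{1}{Q(v)}.
\end{equation}
This sum runs over orbits of coprime pairs $\pm (x,y)$. Dropping the coprimality condition multiplies it by at most $\zeta(2) = \frac{\pi^2}{6}$. By \eqref{eqn:normform}, the pairs $\pm (x,y)$ with $Q(x,y) > 0$ correspond to the totally positive elements $\alpha \in \af$. Finally, $\alpha \mapsto \bb \coloneqq \alpha \af^{-1}$ is a bijection from these elements modulo powers of $\epsilon_D$ to the integral ideals in $A^{-1}$, and $\Norm(\bb) = Q(x,y)$.
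\end{proof}

\section{Sparse Equidistribution}

\subsection{Ideals of Small Norm}

For a character $\chi$ of $\Cl_D^+$, let $L(s,\chi) \coloneqq \sum_{\bb} \chi(\bb) \Norm(\bb)^{-s}$. Let $H^{\perp}$ be the group of characters that are trivial on a subgroup $H$.

\begin{lemma}
\label{lem:ideals}
Fix $\theta,\eta,K > 0$. Let $H \leq \Cl_D^+$ have index $I$, and suppose that
\begin{gather}
\label{eqn:subconvex}
\left|L\left(\tfrac{1}{2} + it,\chi\right)\right| \leq K (1 + |t|)^K D^{\theta} \quad \text{for all $\chi \in H^{\perp}$ and $t \in \R$,} \\
\label{eqn:range}
q I^2 \leq D^{\frac{1}{2} - 2\theta - \eta}.
\end{gather}
Let $X \coloneqq \sqrt{D}/(16q)$. If $D$ is sufficiently large in terms of $\eta$ and $K$, then every coset $CH$ satisfies
\[\sum_{\substack{[\bb] \in CH \\ \Norm(\bb) \leq X}} \frac{1}{\Norm(\bb)} \gg_{\eta} \frac{L(1,\chi_D)}{I} \log D.\]
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $W : (0,\infty) \to [0,1]$ supported in $(\frac{1}{2},1)$. Its Mellin transform $\widehat{W}$ is entire and decays rapidly in vertical strips, and $\widehat{W}(1) > 0$. By character orthogonality and Mellin inversion,
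\[\sum_{[\bb] \in CH} W\left(\frac{\Norm(\bb)}{x}\right) = \frac{1}{I} \sum_{\chi \in H^{\perp}} \frac{\overline{\chi}(C)}{2\pi i} \int_{2 - i\infty}^{2 + i\infty} L(s,\chi) \widehat{W}(s) x^s \, ds.\]
We move the contour to $\Re(s) = \frac{1}{2}$. Only the trivial character gives a pole, namely that of the Dedekind zeta function at $s = 1$. By \eqref{eqn:subconvex}, the right-hand side is therefore
\[\widehat{W}(1) \frac{L(1,\chi_D)}{I} x + O_K\left(x^{\frac{1}{2}} D^{\theta}\right).\]
If $x \geq X D^{-\eta/2}$, then $x \geq \frac{1}{16} I^2 D^{2\theta + \eta/2}$ by \eqref{eqn:range}, and the error term is $O_K(D^{-\eta/4} x/I)$. Siegel's theorem gives $L(1,\chi_D) \gg_{\eta} D^{-\eta/8}$, so the main term dominates for large $D$. Consequently,
\[\sum_{\substack{[\bb] \in CH \\ x/2 < \Norm(\bb) \leq x}} \frac{1}{\Norm(\bb)} \gg \frac{L(1,\chi_D)}{I}.\]
It remains to sum over $x = 2^{-j} X$ for the integers $0 \leq j \leq \frac{\eta}{2} \log_2 D$.
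\end{proof}

\subsection{Proofs of Theorems \ref{thm:level}, \ref{thm:subgroup}, and \ref{thm:smallscale}}

\begin{proposition}
\label{prop:hybrid}
If $H$ satisfies \eqref{eqn:subconvex} and \eqref{eqn:range}, then \eqref{eqn:main} holds for every coset $G$ of $H$ and every measurable $B \subset Y_0(q)$, with an implied constant depending only on $\eta$ and $K$.
\end{proposition}

\begin{proof}
We may assume that $D$ is large, since otherwise $q$ is bounded and \eqref{eqn:main} is trivial. Put $N \coloneqq \sum_{A \in G} N_A$. Proposition \ref{prop:excursions}, Lemma \ref{lem:ideals} for the coset $G^{-1}$, and \eqref{eqn:classnumber} give
\begin{equation}
\label{eqn:manysheets}
N \gg_{\eta} \frac{\sqrt{D} L(1,\chi_D)}{I} \log D = |G| \log \epsilon_D \log D.
\end{equation}
Summing \eqref{eqn:sheets} over $A \in G$, we deduce that
\[\frac{1}{dN} \sum_{A \in G} \vol(\FF_A(q) \cap \Gamma_0(q) B) = \vol(B) + O_{\eta}\left(\frac{1 + \vol(B)}{\log D}\right).\]
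As $\vol(Y_0(q)) \geq \frac{\pi}{3}$, the case $B = Y_0(q)$ reads
\begin{equation}
\label{eqn:total}
\frac{1}{dN} \sum_{A \in G} \vol(\FF_A(q)) = \vol(Y_0(q)) \left(1 + O_{\eta}\left(\frac{1}{\log D}\right)\right).
\end{equation}
Dividing one estimate by the other yields \eqref{eqn:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Take $H = (\Cl_D^+)^2$. By genus theory, $I = 2^{\omega(D) - 1} \ll_{\e} D^{\e}$, where $\omega(D)$ is the number of primes dividing $D$. Moreover, each $\chi \in H^{\perp}$ satisfies $L(s,\chi) = L(s,\chi_{D_1}) L(s,\chi_{D_2})$ for some factorisation $D = D_1 D_2$ into fundamental discriminants, with $D_1 = 1$ allowed. Burgess's bound \cite{Bur63} (see \cite[Theorem 12.9]{IK04}) states that
\[L\left(\tfrac{1}{2} + it,\psi\right) \ll_{\e} (1 + |t|) f^{\frac{3}{16} + \e}\]
for a primitive Dirichlet character $\psi$ of conductor $f$. Thus \eqref{eqn:subconvex} holds with $\theta = \frac{3}{16} + \e$. If $q \leq D^{\delta}$ with $\delta < \frac{1}{8}$, then \eqref{eqn:range} holds for all large $D$ once $\e$ and $\eta$ are small in terms of $\delta$, and Proposition \ref{prop:hybrid} gives \eqref{eqn:main}. Under the generalised Lindel\"{o}f hypothesis, we may take $\theta = \e$, and any $\delta < \frac{1}{2}$ is admissible.

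For the second assertion, we take $B = \omega_q^{-1} \Gamma \backslash \Hb$, which has volume $\frac{\pi}{3}$, and note that $qD \to \infty$ forces $D \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subgroup}]
The real characters of $\Cl_D^+$ are the genus characters, which we have just treated. For any other $\chi$, the function $L(s,\chi)$ is the $L$-function of a primitive Maa\ss{} cusp form of level $D$, nebentypus $\chi_D$, and eigenvalue $\frac{1}{4}$. By \cite[Theorem 2]{BHM07}, it satisfies \eqref{eqn:subconvex} with $\theta = \frac{1}{4} - \frac{1}{1889}$ and an absolute constant $K$. Since $qI^2 \leq D^{2\delta}$, Proposition \ref{prop:hybrid} applies with $\eta = \frac{2}{1889} - 2\delta$. Under the generalised Lindel\"{o}f hypothesis, we may take $\theta = \e$, and any $\delta < \frac{1}{4}$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smallscale}]
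By the proof of Theorem \ref{thm:level}, both \eqref{eqn:manysheets} and \eqref{eqn:total} hold with absolute constants when $q = 1$, $G$ is a genus, and $D$ is large. The second part of Proposition \ref{prop:sheets} then gives
\[\frac{1}{3N} \sum_{A \in G} \vol(\FF_A(1) \cap \Gamma B) = \vol(B) \left(1 + O\left(\frac{Y}{\log D}\right)\right),\]
and we divide by \eqref{eqn:total}. For the finitely many remaining $D$, it suffices to observe that $\mu_{G,1}(B) \ll \vol(B)$ by \eqref{eqn:degree} and \eqref{eqn:pieces}.
\end{proof}

\section{A Question}

\begin{question}
Does the second assertion of Theorem \ref{thm:level} hold as $D \to \infty$ with no upper bound on $q$?
\end{question}

Proposition \ref{prop:sheets} places no restriction on $q$, so it would be enough to show that the average of $N_A / \log \epsilon_D$ over a genus tends to infinity. The size of $q$ matters in our argument only because Proposition \ref{prop:excursions} discards every excursion that is too low to wind several times around a cusp of width $q$.

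\end{document}
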